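\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\cat}{cat}

\title[Sharp bounds for Lagrangian intersections in plumbings]{Sharp bounds for degenerate Lagrangian intersections in plumbings}
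\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_0,L_1$ be the zero sections in a plumbing of cotangent bundles along a closed manifold $C$. We bound the number of (possibly degenerate) intersection points of their Hamiltonian deformations from below by the length of a spectrum parameterized over the space of paths from $L_0$ to $L_1$. The bound is attained whenever $\dim L_i\geq 6(\dim C+3)$. For connected $C$, this determines the best lower bound depending only on $C$. It is at least the cuplength of $C$ in every multiplicative cohomology theory, and it can fall arbitrarily far below the least number of critical points of a function on $C$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and context}
We ask how far a Hamiltonian isotopy can shrink a clean intersection of two Lagrangians. For plumbings, the answer comes from combining the two subjects reviewed below (cf. Theorems \ref{thm:main} and \ref{thm:universal}).

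\subsubsection{Lagrangian intersections}
For a closed manifold $X$, let $\crit(X)$ be the least number of critical points of a smooth function on $X$. Suppose $X$ is connected. Let $\cat(X)$ be its Lusternik--Schnirelmann category, normalized to vanish on a point. For a ring or ring spectrum $\fR$, let $c_\fR(X)$ be the least $k$ such that all $k$-fold products in $\widetilde{\fR}^*(X)$ vanish. Then
\[
c_\fR(X)\leq\cat(X)+1\leq\crit(X).
\]
The degenerate Arnol'd conjecture predicts that a closed relatively exact Lagrangian $L$ meets each of its Hamiltonian deformations in at least $\crit(L)$ points. Hofer \cite{Hof88} and Floer \cite{Flo89} obtained $c_{\Z/2}(L)$ points, and Hirschi--Porcelli \cite{HP22} obtained $c_\fR(L)$ points under an orientability hypothesis on moduli spaces. Without exactness, bounds by $\crit$ have recently been disproved, cf. \cite{Jia26,OAI26,Gon26,BK26}.

Less is known for pairs which are not Hamiltonian isotopic. Blakey \cite{Bla24} gave bounds using Steenrod squares of large degree, and using the action of $H^*(L_i;\Z/2)$ on Floer homology. The basic examples of such pairs are the following, and we keep their notation throughout. Let $Q_0,Q_1$ be closed $n$-manifolds. Let $C$ be a closed $d$-manifold embedded in both, with both normal bundles identified with a bundle $NC$. The plumbing $M=T^*Q_0\cup_{NC}T^*Q_1$ contains Lagrangians $L_i\cong Q_i$ which meet cleanly along $C$. We write $\sP$ for the space of paths in $M$ from $L_0$ to $L_1$; it contains $C$ as the constant paths. All Hamiltonians are compactly supported. Deforming both Lagrangians is equivalent to deforming only $L_1$.

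Blakey--Bonciocat \cite{BB25} used parameterized Floer homotopy theory to prove that, if $C$ is connected, orientable and of positive dimension, then $L_0\cap\phi(L_1)$ contains two points of distinct action for every Hamiltonian diffeomorphism $\phi$.\footnote{Statements about actions presuppose that the intersection is finite, since all points of $C$ have the same action.} They expected orientability to be unnecessary. On the other side, a small perturbation gives $\crit(C)$ intersection points, cf. \cite[Section 3.4]{Poz99}. The analogue of Arnol'd's conjecture would say that this is the minimum.

\subsubsection{Cone decompositions}
Passing an isolated critical point changes a sublevel set by attaching a cone. Takens \cite{Tak68} and Cornea \cite{Cor98} showed how to go back from cone attachments to critical points. For functions quadratic at infinity, which govern intersections in cotangent bundles \cite{LS85}, one needs stabilized forms of category, cf. Rudyak \cite{Rud99} and Moyaux--Vandembroucq \cite{MV04}. We use the following stabilized cone length, which is close in spirit to the invariants of \cite{MV04} but is attached to a map.

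\begin{defin}\label{def:length}
Let $P$ be a pointed space and $\fA_P=\Sigma^\infty_+\Omega P$. A \emph{filtration of length $k$} of an $\fA_P$-module $\fX$ is a sequence
\[
0=\fX_0\to\fX_1\to\cdots\to\fX_k\simeq\fX,\qquad \fX_j/\fX_{j-1}\simeq\fA_P\wedge\fY_j,
\]
where the \emph{layers} $\fY_j$ are finite spectra. Given a map from a connected finite complex $X$ to a space $P$, choose the basepoint in its image and let $\widetilde X$ be the homotopy fiber. The \emph{length} $\ell(X\to P)$ is the least length of a filtration of the $\fA_P$-module $\Sigma^\infty_+\widetilde X$.
\end{defin}

\subsubsection{A test case}
The target of the map matters, as the following consequence of our results shows.

\begin{example}\label{ex:poincare}
Let $C$ be the product of $r$ copies of the Poincar\'e homology sphere; then $\crit(C)=3r+1$. If $C$ is a retract of $Q_0$, e.g., if $Q_0=C\times S^{n-d}$, the minimal number of intersection points is indeed $3r+1$. If instead $Q_0=Q_1=S^n$ with $n\geq18(r+1)$, the minimal number is $r+1$. So the analogue of Arnol'd's conjecture is false for plumbings, although everything is exact.
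\end{example}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $C_1,\ldots,C_r$ be the components of $C$, and put $\ell_\alpha=\ell(C_\alpha\to\sP)$.
\begin{enumerate}
\item For every Hamiltonian diffeomorphism $\phi$ of $M$,
\[
\abs{L_0\cap\phi(L_1)}\geq\ell_1+\cdots+\ell_r.
\]
If the intersection is finite, it contains disjoint subsets of cardinalities $\ell_1,\ldots,\ell_r$, each consisting of points of pairwise distinct action.
\item If $n\geq6(d+3)$, then equality holds for some $\phi$.
\end{enumerate}
\end{thm}

For connected $C$, let $\ell(C)$ be the length of the unit map $C\to\Omega\Sigma C$.

\begin{thm}\label{thm:universal}
Let $C$ be a closed connected manifold of dimension $d\geq1$, orientable or not. In every plumbing along $C$, every finite intersection $L_0\cap\phi(L_1)$ contains $\ell(C)$ points of pairwise distinct action. If $Q_0=Q_1=S^n$ with $n\geq6(d+3)$, then some such intersection consists of exactly $\ell(C)$ points. Moreover:
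\begin{enumerate}
\item $c_\fR(C)\leq\ell(C)\leq\cat(C)+1$ for every ring spectrum $\fR$;
\item $\ell(C)\geq2$, with equality if and only if $C$ is an integral homology sphere;
\item $\ell(C)=r+1$ if $C$ is a product of $r$ integral homology spheres.
\end{enumerate}
\end{thm}

Thus $\ell(C)$ is the optimal bound in terms of $C$, and the bound of \cite{BB25} is optimal exactly for homology spheres. In many cases we get the exact minimum in every codimension.

\begin{cor}\label{cor:exact}
Suppose each component $C_\alpha$ satisfies $c_\fR(C_\alpha)=\crit(C_\alpha)$ for some $\fR$. Then $\min_\phi\abs{L_0\cap\phi(L_1)}=\crit(C)$ in every plumbing along $C$.
\end{cor}

This covers all surfaces, tori and projective spaces. For two copies of $T^*S^7$ plumbed along $r$ copies of $\mathbb{C}P^2$, the main example of \cite{Bla24}, it replaces the lower bound $2r$ by the exact value $3r$.

\begin{rem}
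We do not know whether Theorem \ref{thm:main}(2) holds in every codimension, and we have not optimized the constant $6(d+3)$. In particular, we do not decide Arnol'd's conjecture for the zero section of a cotangent bundle, which is the case $n=d$.
\end{rem}

The proof has two independent halves, and neither uses holomorphic curves. For the lower bound, we embed a stabilization of a neighborhood of $L_0\cup L_1$ in a cotangent bundle and shrink the isotopy into it by the Liouville flow. This strategy appears in Fredrich's work on transverse intersections \cite{Fre26}, following \cite{EG98,She21}. We then use broken trajectories \cite{Cha84,LS85,Che96} to build a generating function whose domain maps to $\sP$. Its sublevel sets give the required filtration. This is a parameterized counterpart of the action filtration in \cite{Bla24}; loop space coefficients in Floer theory go back to Barraud--Cornea \cite{BC07}. The map $\sP\to\Omega\Sigma C$, which leads from Theorem \ref{thm:main} to Theorem \ref{thm:universal}, is taken from \cite{BB25}.

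For the upper bound, we start with a chart near $C$ in which $L_1$ is a graph over $L_0$. Gromov's $h$-principle lets us enlarge the chart until it contains any given low-dimensional family of paths from $L_0$ to $L_1$. Compare the use of the path space by Hatcher--Quinn \cite{HQ74}, and Laudenbach's symplectic engulfing \cite{Lau95}. The new chart is thin, but a rescaling makes room in it for an arbitrary change of the function. An optimal function is then built by the method of Takens and Cornea. The two appendices contain the topology needed for this last step.

\section{Parameterized spectra and their length}
\subsection{The module of a pair}
Let $(P,p)$ be a pointed space. Modules over $\fA_P$ are the same as spectra parameterized over the component of $p$; the underlying spectrum of a module is the fiber at $p$. Given maps $X'\to X\to P$, let $\widetilde X'$ and $\widetilde X$ be the homotopy fibers over $p$, and put
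\[
\fM_P(X,X')=\operatorname{cofib}\big(\Sigma^\infty_+\widetilde X'\to\Sigma^\infty_+\widetilde X\big),\qquad \fM_P(X)=\fM_P(X,\emptyset).
\]
We use the following standard properties.
\begin{itemize}
\item $\fM_P$ is homotopy invariant, takes triples to cofiber sequences, and satisfies excision for homotopy pushouts. Components of $X$ lying over other components of $P$ contribute nothing.
\item If $X\to P$ is homotopic to the constant map at $p$, then $\fM_P(X,X')\simeq\fA_P\wedge\Sigma^\infty(X/X')$, where $X/X'$ is the homotopy quotient. Hence a CW structure on an arbitrary $X$ over $P$ gives a cell structure on $\fM_P(X)$.
\item If $X$ lies over the component of $p$ and $P\to P'$ is a pointed map, then $\fM_{P'}(X)\simeq\fA_{P'}\wedge_{\fA_P}\fM_P(X)$.
\end{itemize}

\subsection{Estimates}
Part (3) below is the usual ghost lemma, cf. \cite{Chr98}.

\begin{lem}\label{lem:length}
Let $X$ be a connected finite simplicial complex with a map to $P$.
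\begin{enumerate}
\item A map $P\to P'$ carries a filtration of $\fM_P(X)$ to a filtration of $\fM_{P'}(X)$ with the same layers. Hence $\ell(X\to P')\leq\ell(X\to P)$.
\item If $X\to P$ factors up to homotopy through a connected complex $X''$, then $\ell(X\to P)\leq\cat(X'')+1$.
\item Suppose $\ell(X\to P)\leq k$. If $\fZ_0\to\cdots\to\fZ_k$ are module maps, each null as a map of spectra, then every composite $\fM_P(X)\to\fZ_0\to\fZ_k$ is null.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), extend scalars. For (2), let $k=\cat(X'')+1$. After subdivision, $X$ is a union of subcomplexes $U_1,\ldots,U_k$ on each of which the map to $P$ is null-homotopic. Put $X_j=U_1\cup\cdots\cup U_j$. By excision, $\fM_P(X_j,X_{j-1})\simeq\fA_P\wedge\Sigma^\infty\big(U_j/(U_j\cap X_{j-1})\big)$.

For (3), take a filtration $\fX_j$ and suppose the map $\fX_{j-1}\to\fZ_{j-1}$ is null. Then $\fX_j\to\fZ_{j-1}$ factors through $\fA_P\wedge\fY_j$. Module maps out of $\fA_P\wedge\fY_j$ are maps of spectra out of $\fY_j$, so $\fX_j\to\fZ_j$ is null. Now induct on $j$.
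\end{proof}

\begin{cor}\label{cor:cup}
If $C$ is connected, then $\ell(C)\geq c_\fR(C)$ for every ring spectrum $\fR$.
\end{cor}

\begin{proof}
Let $P=\Omega\Sigma C$ and regard $\fR$ as a constant parameterized spectrum. Homotopy classes of module maps from $\fM_P(C)$ to shifts of $\fR$ form $\fR^*(C)$. A class $a\in\widetilde\fR^j(C)$ is a pointed map from $C$ to a loop space, so it extends to a class in $\widetilde\fR^j(P)$. Multiplication by this extension is a module map $\fR\to\Sigma^j\fR$ which is null on the fiber at the basepoint. Apply Lemma \ref{lem:length}(3) to $1\in\fR^0(C)$.
\end{proof}

\section{A finite-dimensional model for the action functional}\label{sec:model}
\subsection{Plumbings}\label{subsec:plumbing}
We refer to \cite[Section 4.1]{BB25} for the construction of the Liouville manifold $(M,\lambda)$, and use only the following facts.
\begin{enumerate}
\item[(P1)] The form $\lambda$ pulls back to zero on each $L_i$, so the Liouville flow preserves $L_i$.
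\item[(P2)] The skeleton is $L_0\cup L_1$. Its inclusion is a homotopy equivalence, and the negative Liouville flow takes any compact set into any neighborhood of it.
\item[(P3)] Let $q$ be a fiberwise non-degenerate quadratic form on $NC$. There is a symplectic embedding $\kappa$ of a neighborhood of $C\subset T^*NC$ into $M$, equal to the identity on $C$, for which $\kappa^{-1}(L_0)$ is the zero section and $\kappa^{-1}(L_1)$ is the graph of $dq$.
\end{enumerate}
For (P3), recall that near a compact clean intersection $C$, a Lagrangian pair is symplectomorphic to the zero section and the conormal bundle of $C$ in $T^*NC$ \cite[Proposition 3.4.1]{Poz99}. This applies both to $(L_0,L_1)$ and to the zero section and the graph of $dq$. Once $q$ is chosen, $\kappa$ and $\kappa\circ dq$ identify a neighborhood of $C$ in $NC$ with neighborhoods of $C$ in $L_0$ and in $L_1$.

Let $\phi_t$ be the flow of a Hamiltonian $H_t$, with $d\lambda(X_{H_t},\cdot)=-dH_t$. Put
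\[
\cA_t(x)=\int_0^t\big(\lambda(X_{H_\tau})-H_\tau\big)(\phi_\tau(x))\,d\tau.
\]
This is the compactly supported primitive of $\phi_t^*\lambda-\lambda$. The \emph{action} of a point $\phi_t(x)\in L_0\cap\phi_t(L_1)$ is $\cA_t(x)$.

Let $Y=L_0\cup(C\times[0,1])\cup L_1$ be the double mapping cylinder. By (P2), the map $Y\to M$ is a homotopy equivalence. So $\sP$ is homotopy equivalent to the space of paths from $L_0$ to $L_1$ in $Y$, with $c\in C$ corresponding to $\{c\}\times[0,1]$. Intersection numbers with the hypersurfaces $C_\alpha\times\{1/2\}$ show that the $C_\alpha$ lie in distinct components of $\sP$. As in \cite{BB25}, the collapse map $Y\to\Sigma C_\alpha$ gives a map $\sP\to\Omega\Sigma C_\alpha$ which restricts to the unit on $C_\alpha$. By Lemma \ref{lem:length}(1),
\begin{equation}\label{eq:universal}
\ell(C_\alpha\to\sP)\geq\ell(C_\alpha).
\end{equation}

We also use Weinstein's neighborhood theorem in its relative form. Consider a diffeomorphism between isotropic submanifolds of two symplectic manifolds, together with an extension of its differential to a symplectic isomorphism of the ambient tangent bundles. If these data come from a symplectic germ near a closed subset, then that germ extends to a symplectic germ along the submanifold which induces the diffeomorphism. For Lagrangians the bundle isomorphism always exists, because the symplectic isomorphisms extending a given isomorphism of Lagrangian subspaces form a contractible space.

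\subsection{Passing to a cotangent bundle}
Take $q$ positive definite. Let $\abs u$ be a large constant multiple of $\sqrt{q(u)}$, so that $U=\{\abs u<3\}\subset NC$ is a tubular neighborhood of $C$ in both $L_i$. Let $\rho$ be a smooth function of $\abs u$ which vanishes for $\abs u\leq1$, has positive derivative for $\abs u>1$, and equals $6$ at $\abs u=2$. Write $(u,z)_i$ for points of $L_i\times(-3,3)$, and form
\[
B=\big(L_0\times(-3,3)\big)\sqcup\big(L_1\times(-3,3)\big)\big/\ (u,z)_1\sim(u,z+\rho(u))_0,
\]
where we glue whenever $u\in U$ and both sides are defined. This forces $\abs u<2$. Hence the gluing map has closed graph, and $B$ is a Hausdorff manifold. Put
\[
B_0=L_0\times[-1,1],\qquad B_1=L_1\times[-2,2].
\]
Their boundaries meet where $\rho\in\{1,3\}$. There $d\rho\neq0$, so they meet transversely.

Choose self-maps of the $L_i$ which equal the projection to $C$ on $\{\abs u\leq2\}$. Composed with the projections $L_i\times(-3,3)\to L_i$, they glue to a continuous map
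\[
\varpi:B\to M,\qquad\varpi(B_i)\subset L_i,
\]
which is the identity on $C=C\times\{0\}$.

Choose $f\in C^\infty(B)$ with $f\big((u,z)_0\big)=q(u)+z^2/2$ near $B_0\cap B_1$. Its critical set in $B_0\cap B_1$ is $C$. Let $2\delta>0$ be its minimum on $\partial(B_0\cap B_1)$. In $T^*B$, let $\Gamma_0$ be the zero section over $B_0$, and $\Gamma_1$ the graph of $df$ over $B_1$. Let $\Gamma_0^\partial$ be the conormal bundle of $\partial B_0$, and $\Gamma_1^\partial$ the conormal bundle of $\partial B_1$ translated by $df$.

\begin{lem}\label{lem:embed}
There are a neighborhood $W$ of $L_0\cup L_1$, an open disc $\Delta$ about the origin of $T^*\R=\{(z,\zeta)\}$, and a symplectic embedding $\iota:W\times\Delta\to T^*B$, such that:
\begin{enumerate}
\item $\iota^{-1}(\Gamma_0)=L_0\times\{\zeta=0\}$ and $\iota^{-1}(\Gamma_1)=L_1\times\{\zeta=z\}$;
\item the image of $\iota$ contains $\Gamma_0\cap\Gamma_1$ and misses $\Gamma_0^\partial\cup\Gamma_1^\partial$;
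\item $\iota^*\lambda_\can=\lambda+\zeta\,dz+d\sigma$, where $\sigma$ vanishes on $L_0\times\{0\}$ and is the pullback of $f$ on $L_1\times\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parameterize the two product Lagrangians in (1) by $(u,z)\in L_i\times\R$. For small $z$, send $(u,z)$ to the point of $\Gamma_i$ over $(u,z)_i$. Near $C\times\{0\}$ we have $\rho=0$, so both maps are restrictions of $\kappa^{-1}\times\mathrm{Id}$. Weinstein's theorem extends this germ along each $L_i\times\{0\}$. The resulting germ $\iota$ is injective on the compact set $(L_0\cup L_1)\times\{0\}$. Since $\Gamma_0\cap\Gamma_1=C$, it is an embedding satisfying (1) on a small neighborhood of that set.

It suffices to check (2) on the same compact set. The image of $L_i\times\{0\}$ lies over the interior of $B_i$, so it misses $\Gamma_i^\partial$. The hypersurface $L_1\times\{0\}\subset B$ meets $\partial B_0$ where $\rho=1$, and $L_0\times\{0\}$ meets $\partial B_1$ where $\rho=2$. At these points, use $u$ as a coordinate on the relevant boundary. The restriction of $df$ to that boundary is then $dq\neq0$, which proves (2).

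Finally, $\iota^*\lambda_\can-\lambda-\zeta\,dz$ is closed. It has the stated primitives on the two $L_i\times\{0\}$, and these agree on $C$. Its periods on their union therefore vanish, and (3) holds after shrinking $W$ and $\Delta$.
\end{proof}

Fix a radial function $\beta$, compactly supported in $\Delta$ and equal to $1$ near the origin. Let $\phi_t$ be the flow of a Hamiltonian $H_t$ on $M$. Conjugating by the time $\log\epsilon$ Liouville flow preserves the $L_i$, and multiplies the values of $H_t$ and $\cA_t$ by $\epsilon$. So, in proving Theorem \ref{thm:main}(1), we may assume that $H_t$ is supported in $W$, that $\abs{\cA_t}<\delta$, and that $\sup\abs{H_t}$ is as small as we like.

Let $\Phi_t$ be the flow on $T^*B$ of $(\beta H_t)\circ\iota^{-1}$, extended by zero. On $W\times\Delta$ its vector field is $\beta X_{H_t}+H_tX_\beta$. Thus the $\Delta$-coordinate of a trajectory moves along a circle about the origin, through an angle less than $\pi/4$ when $\sup\abs{H_t}$ is small. A trajectory from $\{\zeta=z\}$ to $\{\zeta=0\}$ must then lie in $W\times\{0\}$, where the flow is $\phi_t$. Hence
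\begin{equation}\label{eq:same}
\Gamma_0\cap\Phi_t(\Gamma_1)=\iota\big((L_0\cap\phi_t(L_1))\times\{0\}\big).
\end{equation}

\subsection{Generating functions}
Identify $\R^{n+1}$ with the open unit ball by a radial diffeomorphism given by $r\mapsto1-1/\log r$ for large $r$. Constant vector fields then vanish to infinite order at the unit sphere. So $B$ is covered by relatively compact charts $O\cong\R^{n+1}$ whose translations extend, by the identity outside $O$, to smooth actions of $\R^{n+1}$ on $B$.

Write $\Phi_t$ as the product of the isotopies $\Phi_{it/l}\circ\Phi_{(i-1)t/l}^{-1}$ for large $l$, and fragment each factor using a fixed partition of unity on $B$. This gives
\[
\Phi_t=\Theta^s_t\circ\cdots\circ\Theta^1_t,
\]
where $\Theta^j_t$ is a $C^1$-small Hamiltonian isotopy with compact support in $T^*O_j$, for one of the above charts $O_j$. Denote the corresponding action by $a^j_v$, $v\in\R^{n+1}$. There are compactly supported functions $h^j_t(x,y)$ on $O_j\times\R^{n+1}$, with $h^j_0=0$, such that
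\begin{equation}\label{eq:gf}
\Theta^j_t(x,p)=(x+v,y)\iff v=\partial_yh^j_t(x,y),\quad p=y+\partial_xh^j_t(x,y).
\end{equation}
In these variables, the compactly supported primitive of $(\Theta^j_t)^*\lambda_\can-\lambda_\can$ is $\langle v,y\rangle-h^j_t(x,y)$. Extend $h_t^j$ by zero to $B\times\R^{n+1}$.

Put $\nu=s(n+1)$. For $(x_0,v_1,y_1,\ldots,v_s,y_s)\in B\times\R^{2\nu}$, define $x_j=a^j_{v_j}(x_{j-1})$ and
\[
F_t=f(x_0)+\sum_{j=1}^s\big(\langle v_j,y_j\rangle-h^j_t(x_{j-1},y_j)\big).
\]
We consider $F_t$ on the closed set
\[
E=\{x_0\in B_1,\ x_s\in B_0\}\subset B\times\R^{2\nu}.
\]
This is a manifold with corners. Indeed, if $x_{j-1}\in O_j$ for some $j$, then $v_j\mapsto x_s$ is a submersion. Otherwise $x_s=x_0$ and $dx_s=dx_0$, and we use that $\partial B_0$ and $\partial B_1$ are transverse.

The paths $\tau\mapsto a^j_{\tau v_j}(x_{j-1})$ concatenate to a path from $B_1$ to $B_0$. Reversing it and applying $\varpi$ gives a continuous map
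\begin{equation}\label{eq:topath}
E\to\sP
\end{equation}
which restricts on $C\times\{0\}$ to the inclusion of constant paths.

A \emph{critical point} of $F_t$ will mean a critical point of its restriction to a stratum of $E$. We write $\|dF_t\|$ for the norm of the differential of this restriction, taken in a product metric.

\begin{prop}\label{prop:gf}
\
\begin{enumerate}
\item The critical points of $F_t$ with $\abs{F_t}\leq\delta$ lie in the interior of $E$ and are in bijection with $L_0\cap\phi_t(L_1)$. Their values are the actions. In particular, $\pm\delta$ are regular values for all $t$.
\item Every sequence in $[0,1]\times E$ along which $\|dF_t\|\to0$ has a subsequence converging to a critical point.
\end{enumerate}
\end{prop}

\begin{proof}
Given a point of $E$ and $p_s\in T^*_{x_s}B$, define covectors $p_j\in T^*_{x_j}B$ by
\[
p_{j-1}=(a^j_{v_j})^*p_j+\partial_xh^j_t(x_{j-1},y_j).
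\]
Let $[p_j]\in\R^{n+1}$ be the coordinate vector of $p_j$ in the chart $O_j$ if $x_j\in O_j$, and zero otherwise. Then $x_j^*p_j=x_{j-1}^*(p_{j-1}-\partial_xh^j_t)+\langle[p_j],dv_j\rangle$. Summing over $j$ gives
\begin{equation}\label{eq:dF}
dF_t-x_s^*p_s=x_0^*(df-p_0)+\sum_j\langle v_j-\partial_yh^j_t,dy_j\rangle+\sum_j\langle y_j-[p_j],dv_j\rangle.
\end{equation}

(1) By Lagrange multipliers, a point is critical exactly when there is a $p_s$ with
\[
p_s\in\Gamma_0\cup\Gamma_0^\partial,\qquad p_0\in\Gamma_1\cup\Gamma_1^\partial,\qquad v_j=\partial_yh^j_t,\qquad y_j=[p_j].
\]
By \eqref{eq:gf}, the last two conditions say that $p_j=\Theta^j_t(p_{j-1})$, and they determine $v_j,y_j$ from $p_0$. The critical value is $f(x_0)+S(p_0)$, where $S$ is the compactly supported primitive of $\Phi_t^*\lambda_\can-\lambda_\can$.

If $p_0$ is outside the image of $\iota$, then $p_s=p_0$ and $S(p_0)=0$. Since $p_0\notin\Gamma_0\cap\Gamma_1$, we have $x_0\in\partial(B_0\cap B_1)$, so the value is at least $2\delta$.

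If $p_0$ is in the image of $\iota$, then so is $p_s$, and the critical point is interior by Lemma \ref{lem:embed}(2). By \eqref{eq:same}, these critical points are given by $p_0=\iota(x,0)$ with $x\in L_1$ and $\phi_t(x)\in L_0$. By Lemma \ref{lem:embed}(3), the value is
\[
f(x_0)+\cA_t(x)+\sigma(\phi_t(x),0)-\sigma(x,0)=\cA_t(x).
\]

(2) Along the sequence there are multipliers $p_s$ and $\eta$ with $dF_t-x_s^*p_s+x_0^*\eta\to0$. Here $p_s$ is zero or conormal to $\partial B_0$, and $\eta$ is zero or conormal to $\partial B_1$. By \eqref{eq:dF},
\[
v_j-\partial_yh^j_t\to0,\qquad y_j-[p_j]\to0,\qquad df+\eta-p_0\to0.
\]
So the $v_j$ are bounded, and the $x_j$ stay in a compact set. If $p_s$ is bounded, then so are all $p_j$, all $y_j$ and $\eta$, and we are done.

Otherwise, pass to a subsequence with $\abs{p_s}\to\infty$. Then $\abs{p_j}\to\infty$ for all $j$. Eventually $(x_{j-1},y_j)$ lies outside the support of $h^j_t$: if not, $x_j$ would stay in a compact subset of $O_j$ and $[p_j]$ would be bounded along a subsequence. Hence all $v_j\to0$. After passing to a further subsequence, $p_s/\abs{p_s}$ and $\eta/\abs{p_s}$ converge to the same unit covector. It is conormal to both $\partial B_0$ and $\partial B_1$, which contradicts transversality.
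\end{proof}

\section{Enlarging the common chart}
In this section $d\geq1$, and $V\subset\R^m$ is a compact codimension zero submanifold with a copy of $C$ in its interior. We assume that $n\geq2m+2d$, and that the inclusion $C\to\sP$ extends to a map $\gamma:V\to\sP$.

Since $NC$ has rank at least $2m+d$, it splits as $\underline\R^m\oplus\underline\R^m\oplus\xi$. We now apply (P3) with
\[
q(u_1,u_2,u_3)=-\abs{u_1}^2+\abs{u_2}^2+\abs{u_3}^2.
\]
The symbols $f$, $\iota$ and $\delta$ are no longer those of Section \ref{sec:model}.

\subsection{Engulfing a family of paths}
We use Gromov's $h$-principle for isotropic immersions, cf. \cite[Chapter 16]{EM02} and \cite[Chapter 7]{CE12}. It concerns a monomorphism from the tangent bundle of a manifold to a contact distribution, with isotropic image, which near a closed subset is the differential of an isotropic immersion. It states that this monomorphism is homotopic through such monomorphisms, relative to a neighborhood of the subset, to the differential of an isotropic immersion.

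\begin{prop}\label{prop:engulf}
There exist:
\begin{enumerate}
\item an embedding $V\subset L_0$ extending $C\subset L_0$;
\item a function $f$ near $V$ in $L_0$ which vanishes on $V$, equals $q$ near $C$, and has no critical points outside $C$;
\item a neighborhood $\cO\subset T^*L_0$ of
\[
\Xi=\{t\,df_x:x\in V,\ 0\leq t\leq1\},
\]
and a symplectic embedding $\iota:\cO\to M$, equal to $\kappa$ near $C$, for which $\iota^{-1}(L_0)$ is the zero section and $\iota^{-1}(L_1)$ is the graph of $df$.
\end{enumerate}
\end{prop}

\begin{proof}
The normal bundle of $C$ in $V$ is a subbundle of $\underline\R^m$, and $w\mapsto(w,w,0)$ embeds it in $\{q=0\}$. This embeds a neighborhood of $C$ in $V$ into $L_0$. As $n>2m$, the germ extends to an embedding $V\subset L_0$ which is homotopic rel $C$ to the initial point map of $\gamma$.

Near $C$, the form $dq$ is a section of the conormal bundle of $V$ vanishing only on $C$. This bundle has rank $n-m>m$, so the section extends over $V$ without further zeros. Choose $f$ vanishing on $V$, with this differential along $V$, and equal to $q$ near $C$. After shrinking its domain, we have (1) and (2).

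We next construct formal data for (3). Let $\Lambda$ be the Lagrangian subbundle of the pullback of $TM$ to $Y$ defined as follows. Over $L_i$ it is $TL_i$. Over $(c,t)\in C\times[0,1]$ it is the image of the differential of $\kappa\circ(t\,dq)$ at $c$. Represent $\gamma$ by a map $V\times[0,1]\to Y$ which is the identity on $C\times[0,1]$, is the embedding $V\subset L_0$ at $t=0$, and lands in $L_1$ at $t=1$. By homotopy lifting, it is covered by fiberwise isomorphisms
\[
G_t:TL_0|_V\to\Lambda,\qquad G_0=\mathrm{Id},\qquad G_t|_C=d\big(\kappa\circ(t\,dq)\big).
\]
The base map of $G_1$ is homotopic rel $C$ to an embedding $V\to L_1$ equal to $\kappa\circ dq$ near $C$. The space of linear injections $\R^m\to\R^n$ is $m$-connected, so $G_1|_{TV}$ is homotopic rel $C$ to the differential of this embedding. Using tubular neighborhoods, we may therefore assume $G_1=dj$. Here $j$ embeds a neighborhood of $V\subset L_0$ into $L_1$ and equals $\kappa\circ dq$ near $C$.

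Put $\Xi_\partial=V\cup df(V)$. By Weinstein's theorem, $\kappa$ extends to a symplectic embedding $\iota$ near $\Xi_\partial$ which is the inclusion on the zero section and satisfies $\iota(df_x)=j(x)$. Near $\Xi_\partial$, the preimages of the $L_i$ are as required.

The map $(x,t)\mapsto t\,df_x$ presents $\Xi$ as $V\times[0,1]$ with the segments $\{c\}\times[0,1]$, $c\in C$, collapsed. Identify the tangent space at $t\,df_x$ of the graph of $t\,df$ with $T_xL_0$. Then $G_t$ maps this Lagrangian subspace isomorphically to a Lagrangian subspace of $TM$. It agrees with $d\iota$ over the preimage of $\Xi_\partial$. By the contractibility noted in Subsection \ref{subsec:plumbing}, $d\iota|_{\Xi_\partial}$ extends to a fiberwise symplectic isomorphism
\begin{equation}\label{eq:formal}
T(T^*L_0)|_\Xi\to TM.
\end{equation}
After a homotopy, it equals $d\iota$ near $\Xi_\partial$.

It remains to make these data holonomic. The set $\Xi\setminus C$ is an $(m+1)$-manifold with corners. Since $f|_V=0$, the form $\lambda_\can$ pulls back to zero on it. The closed form $\iota^*\lambda-\lambda_\can$ pulls back to zero on $V$ and on $df(V)$, so it is exact near $\Xi_\partial$. Hence, near $\Xi_\partial$, the restriction of $\iota$ to $\Xi\setminus C$ lifts to an isotropic embedding in the contactization $M\times\R$. The $h$-principle extends it to an isotropic immersion of $\Xi\setminus C$, which we project to $M$. The homotopy of isotropic monomorphisms lifts to a homotopy of \eqref{eq:formal}. So the differential of our immersion extends to a symplectic bundle isomorphism equal to $d\iota$ near $\Xi_\partial$.

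Small pieces of an isotropic immersion can be moved independently, in any direction, by local Hamiltonian flows. Since $m+1<n$, a generic such perturbation away from $\Xi_\partial$ makes the map $\Xi\to M$ injective, with only $\Xi_\partial$ mapping to $L_0\cup L_1$. Weinstein's theorem now extends $\iota$ to a symplectic germ along $\Xi$. As $\Xi$ is compact, this germ satisfies (3) on a small neighborhood.
\end{proof}

\subsection{Realizing functions by Hamiltonian isotopies}
A \emph{block} is a compact manifold with corners $N$, together with a function $f:N\to[-\delta,\delta]$, of the following form. The boundary of $N$ consists of the regular level sets $N^\pm=f^{-1}(\pm\delta)$ and a \emph{vertical boundary} on which $f$ is a submersion.

\begin{prop}\label{prop:realize}
There is a codimension zero block $(N,f)$ in $L_0$ with the following properties.
\begin{enumerate}
\item It contains $V$, and distinct components of $V$ lie in distinct components of $N$. The critical set of $f$ is $C$, and $f=q$ near $C$.
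\item For every $g\in C^\infty(N)$ equal to $f$ near $\partial N$, there is a Hamiltonian diffeomorphism $\phi$ such that $L_0\cap\phi(L_1)$ is in bijection with the critical set of $g$.
\end{enumerate}
\end{prop}

\begin{proof}
Shrink the neighborhood in Proposition \ref{prop:engulf} to one of the form
\[
\cO=\big\{(x,p):x\in O,\ \operatorname{dist}(p,[0,df_x])<\eta\big\},
\]
where $O$ is a neighborhood of $V$. Its fibers are convex. Choose disjoint compact neighborhoods in $O$ of the components of $V$, with smooth boundaries transverse to $f^{-1}(0)$. Let $D$ be their union and $w$ a collar coordinate at $\partial D$. Choose a cutoff $a:O\to[0,1]$ which is $1$ near $D$ and falls to zero, as a function of $w$, in a thin outer collar. For small $\epsilon>0$, the forms $df$ and $dw$ are independent on the part of this collar where $\abs f\leq\epsilon$.

Because $\int_0^1d\tau/\tau$ diverges, there is a function $\chi:\R\to[0,1]$, supported in $(-\epsilon,\epsilon)$, with
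\[
-\epsilon\leq\tau\chi'(\tau)\leq0,\qquad\chi=1\text{ on }[-2\delta,2\delta]\text{ for some }\delta>0.
\]
Then $N=D\cap\{\abs f\leq\delta\}$ is a block satisfying (1). For $0<\mu\leq1$, put
\[
f_\mu=\big(1-(1-\mu)\,a\,\chi(f)\big)f.
\]
This equals $\mu f$ near $N$, and equals $f$ outside a compact subset of $O$. We have
\[
df_\mu=\Big(1-(1-\mu)\,a\,\big(\chi(f)+f\chi'(f)\big)\Big)df-(1-\mu)f\chi(f)\,da.
\]
The coefficient of $df$ lies in $[\mu,1+\epsilon]$. The last term is a multiple of $dw$ of norm at most $\epsilon\sup\abs{da}$. So the critical set of $f_\mu$ is $C$. Moreover, if $\epsilon$ was chosen small enough, the graph of $df_\mu$ lies in $\cO$ \emph{for every} $\mu$.

Given $g$, choose $\mu$ with $\mu\sup\abs{dg}<\eta$. Let $\hat f$ equal $\mu g$ on $N$ and $f_\mu$ elsewhere. Its critical points are those of $g$. By convexity, the graphs of $df+t\,d(\hat f-f)$, $0\leq t\leq1$, all lie in $\cO$. This isotopy is generated by the pullback of $f-\hat f$ to $T^*O$, which we may cut off to have compact support in $\cO$. Transport it to $M$ by $\iota$. The description of $\iota^{-1}(L_i)$ gives (2).
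\end{proof}

\section{Proof of main result}
\subsection{Preliminary considerations}
In this subsection we return to the notation of Section \ref{sec:model}. Point $\sP$ at a point of $C_\alpha$, and regard subsets of $E$ as spaces over $\sP$ using \eqref{eq:topath}. Write $E^c_t=\{F_t\leq c\}$.

By Proposition \ref{prop:gf}(2), $\|dF_t\|$ is bounded below outside any neighborhood of the critical set in $[0,1]\times E$. A partition of unity then gives bounded vector fields $Z_t$, tangent to all strata, with $dF_t(Z_t)=1$ outside that neighborhood. Such vector fields are complete, so the usual deformation lemmas of Morse theory apply.

\begin{lem}\label{lem:total}
We have $\fM_\sP(E^\delta_1,E^{-\delta}_1)\simeq\Sigma^\nu\fM_\sP(C_\alpha)$.
\end{lem}

\begin{proof}
The values $\pm\delta$ are regular for all $t$, and $\partial_tF_t$ is bounded. So the flow of $-(\partial_tF_t)Z_t$ is an isotopy of $E$ carrying $E_0^{\pm\delta}$ to $E_t^{\pm\delta}$, and we may compute at $t=0$. There $F_0=f(x_0)+\sum\langle v_j,y_j\rangle$. Its critical set between the two levels is $C\times\{0\}$, which is Morse--Bott with trivial negative bundle of rank $\nu$. Hence $E^\delta_0\simeq E_0^{-\delta}\cup(C\times D^\nu)$. Of the components of $C$, only $C_\alpha$ lies over the component of the basepoint.
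\end{proof}

\begin{lem}\label{lem:level}
Suppose $L_0\cap\phi_1(L_1)$ is finite, and let $c\in(-\delta,\delta)$. For small $\eta>0$,
\[
\fM_\sP(E_1^{c+\eta},E_1^{c-\eta})\simeq\fA_\sP\wedge\fY
\]
for a finite spectrum $\fY$. This module is zero unless some critical point of value $c$ lies over the component of the basepoint.
\end{lem}

\begin{proof}
Take $\eta$ so that $[c-\eta,c+\eta]$ contains no critical value other than $c$. Let $D\subset\{\abs{F_1-c}<\eta/2\}$ be a union of disjoint closed balls around the critical points of value $c$, with $\partial D$ transverse to $F_1^{-1}(c)$. Let $\chi\geq0$ be supported in the interior of $D$ and equal to $1$ near these points. For small $\epsilon>0$, the functions $F_1\pm\epsilon\chi$ have the same critical points as $F_1$, with the value $c$ moved to $c\pm\epsilon$. So the sets $X^\pm=\{F_1\leq c\pm\epsilon\chi\}$ satisfy
\[
E_1^{c-\eta}\xrightarrow{\ \simeq\ }X^-\subset X^+\xrightarrow{\ \simeq\ }E_1^{c+\eta}.
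\]
By excision, our module is $\fM_\sP(X^+\cap D,X^-\cap D)$. Both spaces here are compact manifolds with corners, and the map to $\sP$ is null-homotopic on each ball. Both claims follow.
\end{proof}

\subsection{Lagrangian intersections}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We may assume the intersection is finite. Let $I_\alpha$ be the set of intersection points whose critical points lie over the component of $\sP$ containing $C_\alpha$. These sets are disjoint. Suppose the action takes $k$ values on $I_\alpha$. By Lemmas \ref{lem:total} and \ref{lem:level}, the sublevel sets of $F_1$ give a filtration of $\Sigma^\nu\fM_\sP(C_\alpha)$ of length $k$. Hence $k\geq\ell_\alpha$.

(2) If $d=0$, take $\phi=\mathrm{Id}$. Otherwise $\ell_\alpha\geq c_{\Z/2}(C_\alpha)\geq2$, by \eqref{eq:universal} and Corollary \ref{cor:cup}. Proposition \ref{prop:compress} factors $C_\alpha\to\sP$ through a connected finite complex $K_\alpha$ of dimension at most $d+3$. Over $K_\alpha$, the module of $C_\alpha$ has a filtration of length $\ell_\alpha$ whose layers have cells in dimensions $[-1,d+1]$.

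Put $m=2d+7$. Then $K_\alpha$ is homotopy equivalent to a compact codimension zero submanifold $V_\alpha\subset\R^m$, and $C_\alpha\to V_\alpha$ is homotopic to an embedding in the interior. Since $n\geq2m+2d$, Proposition \ref{prop:realize} applies to $V=\bigsqcup V_\alpha$. Let $N_\alpha$ be the component of the resulting block which contains $V_\alpha$.

Up to homotopy, $N_\alpha$ is obtained from $N_\alpha^-$ by attaching $C_\alpha\times D^m$. It is obtained from $N_\alpha^+$ by attaching a disc bundle of rank $n-d-m\geq m$. So both inclusions $N_\alpha^\pm\to N_\alpha$ are $(m-1)$-connected, and
\[
\fM_{N_\alpha}(N_\alpha,N_\alpha^-)\simeq\Sigma^m\fM_{N_\alpha}(C_\alpha).
\]
Apply Lemma \ref{lem:length}(1) to $V_\alpha\subset N_\alpha$. It gives this module a filtration of length $\ell_\alpha$ whose layers have cells in dimensions $[m-1,b]$, where $b=m+d+1=3d+8$. We have $b\leq2m-4$ and $n\geq6d+18=2b+2$. So Proposition \ref{prop:function} gives a function on $N_\alpha$, equal to $f$ near the boundary, with $\ell_\alpha$ critical points. Use these functions, and $f$ on any remaining components of $N$, in Proposition \ref{prop:realize}(2).
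\end{proof}

\begin{rem}
Part (1) also holds when the $Q_i$ are open. Choose compact codimension zero submanifolds of the $Q_i$ large enough to carry the support of the Hamiltonian, and plumb their doubles. The intersection is unchanged. The folding maps induce a map from the new path space to $\sP$, so Lemma \ref{lem:length}(1) applies.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
The lower bound follows from Theorem \ref{thm:main}(1) and \eqref{eq:universal}. Item (1) is Corollary \ref{cor:cup} together with Lemma \ref{lem:length}(2). In particular, $\ell(C)\geq c_{\Z/2}(C)\geq2$.

Suppose $Q_i=S^n$. The maps $L_i\to *$ and $Y\to\Sigma C$ are $n$-connected, so $\sP\to\Omega\Sigma C$ is $(n-1)$-connected. By Proposition \ref{prop:compress}, the unit extends over a complex $K\supset C$ with $\dim K\leq d+3$ and $\ell(C\to K)\leq\ell(C)$. The extension lifts to $\sP$ rel $C$. So $\ell(C\to\sP)\leq\ell(C)$, and Theorem \ref{thm:main}(2) gives sharpness.

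For (3), collapse each factor onto a sphere by a map of degree one. This gives a homology equivalence $C\to C'$ to a product of $r$ spheres, so $\Sigma C\to\Sigma C'$ is a homotopy equivalence. The unit of $C$ therefore factors through $C'$, and
\[
r+1=c_{\Z/2}(C)\leq\ell(C)\leq\cat(C')+1=r+1.
\]

For (2), it remains to treat the case $\ell(C)=2$. Then all products of reduced classes vanish over every field. By Poincar\'e duality, $C$ is a $\Z/2$-homology sphere, hence orientable. By duality again, it is a $\Z/p$-homology sphere for every prime $p$, hence an integral homology sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The lower bound follows from Theorem \ref{thm:main}(1), \eqref{eq:universal} and Corollary \ref{cor:cup}. For the upper bound, take a function on $C$ with $\crit(C)$ critical points, pull it back to $NC$, and cut it off. Add a small multiple of it to $q$ in the chart (P3).
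\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex:poincare}]
The case of spheres is Theorem \ref{thm:universal}. Let $X$ be the Poincar\'e sphere and $\pi$ its fundamental group. We may build $B\pi$ from $X$ by attaching a $4$-cell along the covering $S^3\to X$, which has degree $120$, and then higher cells. So $H^3(B\pi;\Z/2)\to H^3(X;\Z/2)$ is onto. By the K\"unneth formula, the mod $2$ top class of $C=X^r$ is pulled back from
\[
H^{3r}(B\pi^r;\Z/2)=\operatorname{Ext}^{3r}_{\Z[\pi^r]}(\Z,\Z/2).
\]
Every element of this group is a Yoneda product of $3r$ extensions of degree one. Each such extension is a map of parameterized Eilenberg--Mac Lane spectra. If the successive modules are chosen to be syzygies of $\Z$, they are free abelian, so these maps are null on fibers. Lemma \ref{lem:length}(3) gives $\ell(C\to B\pi^r)\geq3r+1$.

Hence $\crit(C)\geq\cat(C)+1\geq3r+1$, while $\crit(C)\leq\dim C+1$ by \cite{Tak68}. If $C$ is a retract of $Q_0$, then $C\to B\pi^r$ factors through $\sP$. So $\ell(C\to\sP)\geq3r+1$, and Theorem \ref{thm:main}(1) applies.
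\end{proof}

\appendix
\section{Bounding the dimensions of cells}
We use CW modules and cellular approximation over connective ring spectra, cf. \cite[Chapter III]{EKMM97}.

\begin{prop}\label{prop:compress}
Let $X$ be a connected finite complex of dimension $d$, and suppose $\ell(X\to P)\leq k$ with $k\geq2$. Then $X\to P$ extends over a connected finite complex $K\supset X$ of dimension at most $d+3$, such that $\fM_K(X)$ has a filtration of length $k$ whose layers have cells only in dimensions $[-1,d+1]$.
\end{prop}

We first truncate the layers from above. Write $\fA=\fA_P$ and $R=\pi_0\fA=\Z[\pi_1P]$.

\begin{lem}\label{lem:truncate}
Suppose $\fX$ is equivalent to a finite $\fA$-module with cells of dimension at most $b$. Suppose it has a filtration of length $k\geq2$ whose layers have cells of dimension at least $a$, where $a\leq b$. Then it has a filtration of length $k$ whose layers have cells only in dimensions $[a,b+1]$.
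\end{lem}

\begin{proof}
By cellular approximation, we may take $\fX$ to be a finite CW module and the $\fX_j$ to be subcomplexes, with quotient CW modules $\fA\wedge\fY_j$. Let primes denote $b$-skeleta, so that $\fX_j'/\fX_{j-1}'=\fA\wedge\fY_j'$.

The CW module $\fX/\fX'$ has cells only in dimensions at least $b+1$. It is also equivalent to a finite module with cells of dimension at most $b+1$. Its identity map therefore factors through its $(b+1)$-skeleton, so it is a retract of a finite sum of copies of $\Sigma^{b+1}\fA$. Thus $\Pi=\pi_{b+1}(\fX/\fX')$ is a finitely generated projective $R$-module. It is stably free, being the only homology group of a finite free chain complex.

Put $G=\pi_{b+1}(\fY_k/\fY_k')$. Since $\fX_{k-1}/\fX_{k-1}'$ is $b$-connected, projection to the top layer gives a surjection $\varphi:\Pi\to R\otimes G$. Choose a surjection $\Z^e\to G$, with $e$ so large that $\Pi\oplus R^e$ is free. Let $\psi:R^e\to R\otimes G$ be the induced map. By projectivity, $\varphi$ and $\psi$ factor through each other. Hence the three maps
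\[
(\varphi,0,0),\ (\varphi,0,\psi),\ (0,0,\psi):\ \Pi\oplus R^e\oplus R^e\to R\otimes G
\]
differ by automorphisms of the source. It follows that $\Pi\oplus R^{2e}$ has a basis which $(\varphi,0,0)$ sends into $1\otimes G$.

Let $\fS=\Sigma^b\fA^{\oplus2e}$. Then $\fX$ is the cofiber of
\[
\partial\oplus\mathrm{Id}:\Sigma^{-1}(\fX/\fX')\oplus\fS\to\fX'\oplus\fS.
\]
Filter it by $\fX_j'\oplus\fS$ for $1\leq j<k$, followed by $\fX$. The first layer is $\fY_1'$ together with $2e$ spheres of dimension $b$. The layers for $1<j<k$ are the $\fY_j'$. The last quotient is the cofiber of a map
\[
\Sigma^{-1}(\fX/\fX')\oplus\fS\to\fA\wedge\fY_k'.
\]
Its source is free on the basis just chosen. By naturality of connecting maps, each basis element is sent into the image of $\pi_b\fY_k'$. So this map is obtained by smashing $\fA$ with a map from a finite wedge of $b$-spheres to $\fY_k'$. The cofiber of the latter map is the last layer.
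\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compress}]
The module $\fX=\fM_P(X)$ has cells in dimensions $[0,d]$. By the lemma, it has a filtration of length $k$ whose layers have cells of dimension at most $d+1$. The dual $\operatorname{Hom}_\fA(\fX,\fA)$ is a module over $\fA^{\mathrm{op}}\simeq\fA$ with cells in dimensions $[-d,0]$. It is filtered by the duals of the $\fX/\fX_j$. The layers are the Spanier--Whitehead duals of the $\fY_j$, with cells of dimension at least $-d-1$. Apply the lemma with $a=-d-1$ and $b=0$, and dualize back. The layers now have cells in dimensions $[-1,d+1]$.

We may take $P$ to be a connected CW complex containing $X$ as a subcomplex. Let $P'$ be its $(d+3)$-skeleton and $\fA'=\fA_{P'}$. The cofiber of $\fA'\to\fA$ is $(d+2)$-connected. So if an $\fA'$-module $\fZ$ has cells of dimension at least $-1$, the cofiber of $\fZ\to\fA\wedge_{\fA'}\fZ$ is $(d+1)$-connected. Every map to $\fA\wedge_{\fA'}\fZ$ from an $\fA'$-module with cells of dimension at most $d+1$ therefore lifts to $\fZ$.

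Lift the attaching maps of the filtration one at a time. We get a filtered $\fA'$-module $\fZ$ with the same layers and with $\fA\wedge_{\fA'}\fZ\simeq\fX$. This equivalence lifts in turn to a map $\fM_{P'}(X)\to\fZ$. Its cofiber is bounded below and is killed by $\fA\wedge_{\fA'}(\cdot)$. Since $\pi_0\fA'=\pi_0\fA$, this functor preserves the lowest homotopy group, so the cofiber is zero.

Finally, $\fA'$ is the filtered colimit of the $\fA_K$, over the connected finite subcomplexes $X\subset K\subset P'$. The attaching maps, the equivalence, its inverse and the relevant homotopies are finitely many maps out of finite modules. They are all defined over some $\fA_K$.
\end{proof}

\section{Filtrations versus critical points}
The following is a version for parameterized spectra of the constructions in \cite{Tak68,Cor98}. There is no assumption on the fundamental group.

\begin{prop}\label{prop:function}
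Let $m+1\leq b\leq2m-4$ and $n\geq2b+2$. Let $(N,f)$ be a connected $n$-dimensional block such that both inclusions $N^\pm\to N$ are $(m-1)$-connected. Suppose $\fX=\fM_N(N,N^-)$ has a filtration of length $k\geq2$ whose layers have cells only in dimensions $[m-1,b]$. Then some function on $N$, equal to $f$ near $\partial N$, has exactly $k$ critical points.
\end{prop}

We begin with Takens' observation.

\begin{lem}\label{lem:takens}
Let a cobordism be obtained from a collar $S\times[0,1]$ by attaching a disc $D^n$ along a compact codimension zero submanifold $G\subset\partial D^n$, embedded in the interior of $S\times\{1\}$. Then it is a block for a function with one critical point. Near the vertical boundary, the function may be taken to be the collar coordinate, up to an affine change.
\end{lem}

\begin{proof}
Choose $\psi:S^{n-1}\to\R$ with $0$ a regular value and $G=\{\psi\leq0\}$. In polar coordinates, $h(r,\theta)=\exp(-1/r)\psi(\theta)$ is smooth, and its only critical point is the origin. For small $\epsilon$, the set $\{r\leq1,\ \abs h\leq\epsilon\}$ is a block with vertical boundary $\partial G\times[-\epsilon,\epsilon]$. The radial vector field is transverse to all its faces. So it is a disc with corners, and radial projection identifies its lower boundary with a copy of $G$. As for an ordinary handle, glue this block along its vertical boundary to $(S\setminus\operatorname{int}G)\times[-\epsilon,\epsilon]$. This gives the cobordism and the function.
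\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:function}]
\emph{Step 1: cone attachments.} The spectrum $\Sigma^{-1}\fY_j$ has cells in dimensions $[m-2,b-1]$, and $b-1<2(m-2)$. By Freudenthal's theorem, it is the suspension spectrum of an $(m-3)$-connected finite complex $T_j$ of dimension at most $b-1$. Starting from $X_0=N^-$, we construct complexes $X_j=X_{j-1}\cup\operatorname{Cone}(T_j)$ with $(m-1)$-connected maps to $N$, such that
\[
\fM_N(N,X_j)\simeq\fX/\fX_j.
\]

Suppose $X_{j-1}$ is given. Its homotopy fiber $\widetilde X_{j-1}$ over $N$ is $(m-2)$-connected, while $\widetilde N$ is contractible. So the underlying spectrum of $\fX/\fX_{j-1}$ is $\Sigma\Sigma^\infty\widetilde X_{j-1}$. The map $\fA_N\wedge\fY_j\to\fX/\fX_{j-1}$ thus corresponds to a stable map from $T_j$ to $\widetilde X_{j-1}$. By Freudenthal's theorem, it comes from a map of spaces. Such a map consists of a map $T_j\to X_{j-1}$ and a null-homotopy of it in $N$, and these define $X_j\to N$.

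By construction, $\fM_N(X_j,X_{j-1})\to\fM_N(N,X_{j-1})$ is the given map $\fA_N\wedge\fY_j\to\fX/\fX_{j-1}$, so its cofiber is $\fX/\fX_j$. The map $X_j\to N$ is $(m-1)$-connected because $X_{j-1}\to X_j$ is $(m-2)$-connected. At the end, $\widetilde X_k$ is simply connected and stably contractible. Hence $X_k\to N$ is a homotopy equivalence.

\emph{Step 2: Whitehead torsion.} Take an invertible $e\times e$ matrix over $\Z[\pi_1N]$. Wedge $e$ spheres of dimension $m-1$ onto $T_1$ and map them trivially. This adds $e$ spheres of dimension $m$ to $X_1$, which are null-homotopic in $N$. Wedge $e$ spheres of dimension $m$ onto $T_2$ and attach them to the new spheres by the matrix. The map to $N$ extends over the new cells. The old $X_k$ includes into the new one by a homotopy equivalence whose torsion is, up to sign, the class of the matrix. We may therefore assume that $X_k\to N$ is a simple homotopy equivalence.

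\emph{Step 3: embedding the cones.} We construct subcobordisms $W_0\subset\cdots\subset W_k\subset N$, with $W_0$ a collar of $N^-$. They agree with sublevel sets of $f$ near the vertical boundary. We require that $W_j$ is $b$-connected relative to its upper boundary $\partial^+W_j$. We also require a simple homotopy equivalence $X_j\to W_j$ compatible up to homotopy with the maps to $N$.

Suppose $W_{j-1}$ is given, and let $N'$ be the closure of its complement. Take $T_j$ to be a simplicial complex. We have a map $(\operatorname{Cone}(T_j),T_j)\to(N,W_{j-1})$. Both $(W_{j-1},\partial^+W_{j-1})$ and $(N,N')$ are $b$-connected, so it is homotopic to a map into $(N',\partial^+W_{j-1})$. Since $n\geq2b+2$, we may make it a piecewise smooth embedding which meets $\partial N'$ only in $T_j$.

Obtain $W_j$ from $W_{j-1}$ by adding a smooth regular neighborhood \cite{Hir62} of $\partial^+W_{j-1}\cup\operatorname{Cone}(T_j)$ in $N'$. The sum formula for torsion gives the simple homotopy equivalence $X_j\to W_j$. By general position, the added cobordism is $(n-b-1)$-connected relative to its upper boundary, so the induction continues. A regular neighborhood of a cone is a disc. Thus the added cobordism is a collar with a disc attached along a regular neighborhood of $T_j$, and Lemma \ref{lem:takens} applies to it.

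\emph{Step 4: the complement.} Let $N'$ now be the closure of $N\setminus W_k$. By the connectivity statements above, the inclusions of $W_k$, $\partial^+W_k$, $N'$ and $N^+$ into $N$ induce isomorphisms on fundamental groups. Since $W_k\to N$ is a simple homotopy equivalence, excision in the universal cover shows that $\partial^+W_k\to N'$ is one as well. By duality, $N'$ is an $s$-cobordism. The relative $s$-cobordism theorem extends the product structure on its vertical boundary to all of $N'$. Stack the product functions on $W_0$ and $N'$ with the $k$ functions from Lemma \ref{lem:takens}, and adjust the result in collars to equal $f$ near $\partial N$.
\end{proof}

\end{document}
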